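\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dimv}{\underline{dim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\mult}{mult}

\newcommand\bff{\mathbf{f}}
\newcommand\bfi{\mathbf{i}}
\newcommand\bfa{\mathbf{a}}
\newcommand\sB{\mathscr{B}}
\newcommand\sL{\mathscr{L}}
\newcommand\cB{\mathcal{B}}
\newcommand\cR{\mathcal{R}}
\newcommand\cG{\mathcal{G}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\fM{\mathfrak{M}}
\newcommand\fF{\mathfrak{F}}
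\newcommand\fA{\mathfrak{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\Aone{\mathbb{A}^{1}}
\newcommand\T{\mathsf{T}}
\newcommand\K{\mathsf{K}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Canonical bases and Harder--Narasimhan filtrations]{Parametrizations of canonical bases and Harder--Narasimhan filtrations in all symmetrizable types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reduced word in a symmetric Kac--Moody type, Lusztig's parametrization of the canonical basis is known to agree with a parametrization of irreducible components of nilpotent varieties by filtrations. We extend this agreement to the whole crystal $\sB(\infty)$, to every convex order of the positive roots, and to every symmetrizable Kac--Moody algebra, using the generalized preprojective algebras of Gei{\ss}, Leclerc and Schr\"oer. In particular, the Harder--Narasimhan polytope of a general module in a maximal component is the KLR polytope of the corresponding crystal element, in all types.
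\end{abstract}

\maketitle

\section{Introduction}\label{sec 1}

Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra and let $\sB(\infty)$ be the crystal basis of $U_q^-(\mathfrak g)$. A reduced expression of a Weyl group element $w$ defines PBW monomials, and their classes modulo $q$ label a subset $\sB(w)$ of $\sB(\infty)$ by $\mathbb N^{\ell(w)}$ \cite{Lu3}. If the Cartan matrix is symmetric, Kashiwara and Saito \cite{KS} identify $\sB(\infty)$ with the set of irreducible components of nilpotent varieties. Gei{\ss}, Leclerc and Schr\"oer \cite{GLS1} label some of these components by $\mathbb N^{\ell(w)}$ through filtrations of modules. Jiang \cite{J} proved that the two labellings agree, extending the adapted case of \cite{BK}.

Outside finite type, a reduced word sees only finitely many real roots and a small part of the crystal. To reach the whole crystal one replaces the word by a convex order of all positive roots. Baumann, Kamnitzer and Tingley \cite{BKT} used Harder--Narasimhan filtrations to factorize irreducible components in this way, and Tingley and Webster \cite{TW} factorized simple modules over KLR algebras into semicuspidal ones. The resulting polytopes agree in symmetric finite and affine types \cite[Theorems A and C]{TW}. See also \cite{MT} for affine PBW bases, and \cite{B} for a uniform explanation in finite type. For a symmetrizable Cartan matrix $C$ with symmetrizer $D$, the crystal is realized by the maximal components of the nilpotent varieties of the generalized preprojective algebra $\Pi(C,D)$ \cite{GLS4}. Murakami \cite{Mu} extended the PBW parametrization to these components in finite type. To our knowledge, no comparison was available in indefinite types beyond the part governed by the Weyl group, nor for general $\Pi(C,D)$ outside finite type.

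In this paper we remove all these restrictions. For every symmetrizable $\mathfrak g$ and every convex order, we show that ordered products of semicuspidal dual canonical basis elements reduce modulo $q$ to the elements of $\sB(\infty)$, each exactly once (Theorem \ref{thm PBW}). We then prove that, for every symmetrizer $D$, this parametrization is the one given by the Harder--Narasimhan filtration of a general $\Pi(C,D)$-module (Theorem \ref{thm main}). As a consequence, Harder--Narasimhan polytopes and KLR polytopes coincide in all types (Corollary \ref{cor polytope}), and Jiang's theorem extends to all symmetrizable types (Corollary \ref{cor word}). Modules are taken over $\CC$.

The proofs in finite and affine types mostly rest on reflections, which cannot isolate the imaginary roots of an indefinite root system. For symmetric $C$ we use instead a triangularity argument (Lemma \ref{lem compare}), modelled on Baumann's polite bases \cite{B}. For $\Pi(C,D)$ there are two further difficulties. The semicanonical functions of \cite{GLS4} need not satisfy the Serre relations generically \cite{F}, so they provide no basis to compare with. Moreover, the Harder--Narasimhan filtration of a locally free module need not be locally free, and we must show that for a general module in a maximal component it is.

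We do this by deforming $\Pi(C,D)$ to the preprojective algebra of an unfolded graph. The deformation is the one studied by Fei \cite{F}, after \cite{GLS5}. The key step (Proposition \ref{prop specialization}) is that a semistable component of the deformation specializes to a semistable maximal component. Its proof combines semistable reduction in the spirit of Langton \cite{La} with the description of nilpotent quiver varieties by a $\CC^*$-action, as in \cite{N}.

Section \ref{sec 2} constructs the parametrization of the canonical basis. Section \ref{sec 3} collects what we need on preprojective algebras, and Section \ref{sec 4} contains the specialization argument. The main theorem is stated and proved in Section \ref{sec 5}.

\section{Quantum groups and parametrizations of canonical bases}\label{sec 2}

\subsection{Basic notions}\label{subsec 2 basic}
Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$. Let $Q$ be the root lattice, with the form $(\alpha_i,\alpha_j)=c_ic_{ij}$. Let $Q_+$ be its positive cone and $\Delta_+$ the set of positive roots. We write $\bff=U_q^-(\mathfrak g)$ and grade it by $Q_+$, with $|f_i|=\alpha_i$. We abbreviate $\sB(\infty)$ to $\sB$. The degree of $b\in\sB$ is $|b|$, and $1$ is the element of degree $0$.

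The following facts can be found in \cite[Chapters 1 and 14]{Lu2} and \cite{Ka1}. There is a coassociative map $r:\bff\to\bff\otimes\bff$ with $r(f_i)=f_i\otimes1+1\otimes f_i$, which is multiplicative for the product
$$(x\otimes y)(x'\otimes y')=q^{-(|y|,|x'|)}xx'\otimes yy'.$$
There is a nondegenerate symmetric form on $\bff$ with $(xy,z)=(x\otimes y,r(z))$. We write $r_\beta(x)$ for the component of $r(x)$ in $\bff\otimes\bff_\beta$.

The canonical basis $\{G(b)\}_{b\in\sB}$ is bar-invariant and has structure constants in $\mathbb Z[q^{\pm1}]$. It satisfies $(G(b),G(b'))\in\delta_{bb'}+qA$, where $A\subset\mathbb Q(q)$ is the ring of functions regular at $0$. Let $\{G^*(b)\}$ be the dual basis. Both bases span the crystal lattice $\sL$ over $A$, and $G^*(b)\equiv G(b)\equiv b$. Here and below, $\equiv$ denotes congruence modulo $q\sL$.

If $x\neq0$ has exact order $k$ with respect to $\sL$, then $(x,x)$ has order $2k$ and a positive leading coefficient. Hence $x\in\sL$ if and only if $(x,x)\in A$, and $x\in q\sL$ if and only if $(x,x)\in qA$. It also follows that the orthogonal projection onto any graded subspace exists and preserves $\sL$.

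Fix a sequence $(j_1,j_2,\ldots)$ in which every element of $I$ occurs infinitely often. The \emph{string datum} $(n_1,n_2,\ldots)$ of $b$ is given by $n_1=\varepsilon_{j_1}(b)$, $n_2=\varepsilon_{j_2}(\wt e_{j_1}^{\max}b)$, and so on. We order each set $\sB_\nu$ lexicographically by string data, and put $m_b=f_{j_1}^{(n_1)}f_{j_2}^{(n_2)}\cdots$. By \cite{Ka2}, the element $f_i^{(n)}G(b)$ is a nonzero multiple of $G(\wt f_i^nb)$ plus a combination of the $G(c)$ with $\varepsilon_i(c)>\varepsilon_i(b)+n$, and the multiple is $1$ if $\varepsilon_i(b)=0$. By induction,
\begin{equation}\label{equ monomial}
m_b\in G(b)+\sum_{c>b}\mathbb Z[q^{\pm1}]G(c).
\end{equation}

\subsection{Factorization with respect to a linear form}\label{subsec 2 factor}
Let $\theta:Q\to\mathbb R$ be linear. We define two graded subalgebras of $\bff$.
\begin{itemize}
\item $\bff^-_\theta$ is spanned by the homogeneous $x$ such that $r_\beta(x)\ne0$ implies $\theta(\beta)\le0$.
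\item $\bff^+_\theta$ is spanned by the homogeneous $x$ such that $r_\beta(x)\ne0$ implies $\beta=|x|$ or $\theta(|x|-\beta)>0$.
\end{itemize}
Put $\sB^\pm_\theta=\{b\mid G^*(b)\in\bff^\pm_\theta\}$. We omit $\theta$ when it is fixed.

We call $\theta$ \emph{generic} if it is injective on $Q$. In degrees of bounded height, nothing changes if $\theta$ is replaced by $\theta-\theta'$, where the numbers $\theta'(\alpha_i)$ are positive and sufficiently small. So we may always assume that $\theta$ is generic.

If $\theta$ is generic and $x\in\bff^-$, $y\in\bff^+$ are homogeneous, the formula $r(xy)=r(x)r(y)$ gives
\begin{equation}\label{equ leading}
r_{|y|}(xy)=x\otimes y,\qquad r_\gamma(xy)=0\quad\text{if }\theta(\gamma)>\theta(|y|).
\end{equation}
Therefore
\begin{equation}\label{equ isometry}
(xy,x'y')=(x,x')(y,y')\qquad(x,x'\in\bff^-,\ y,y'\in\bff^+).
\end{equation}

\begin{prop}\label{prop factor}
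(i). The $G^*(b)$ with $b\in\sB^\pm$ form a basis of $\bff^\pm$.

(ii). There is a bijection $\sB^-\times\sB^+\to\sB$, written $(b^-,b^+)\mapsto b=b^-*b^+$, and there are signs $e_b$, such that $G^*(b^-)G^*(b^+)\equiv e_b\,b$.

(iii). We have $r_{|b^+|}G^*(b)=e_b\,G^*(b^-)\otimes G^*(b^+)$, and $r_\gamma G^*(b)=0$ if $\theta(\gamma)>\theta(|b^+|)$.
\end{prop}

\begin{proof}
Assume that $\theta$ is generic. We prove the statement in degree $\nu\neq0$ by induction on the height. For $0\le\beta\le\nu$ put
$$J_\beta=\sum_{\theta(\gamma)>\theta(\beta)}\bff_{\nu-\gamma}\bff_\gamma .$$
Let $\beta_0$ be whichever of $0$ and $\nu$ has the larger value of $\theta$. We show by descending induction on $\theta(\beta)\geq\theta(\beta_0)$ that $J_\beta$ is spanned by the $G(b)$ with $b$ in some subset $S_\beta$ of $\sB_\nu$. The induction starts with $J_\beta=0$.

Suppose this holds for some $\beta$ with $\theta(\beta)>\theta(\beta_0)$, so that $\beta\ne0,\nu$. The orthogonal complement of $\bff^-_{\nu-\beta}$ is $\sum_{\theta(\gamma)>0}\bff_{\nu-\beta-\gamma}\bff_\gamma$, and that of $\bff^+_\beta$ is $\sum_{\theta(\gamma)>\theta(\beta)}\bff_{\beta-\gamma}\bff_\gamma$. Hence
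\begin{equation}\label{equ perp}
(\bff^-_{\nu-\beta})^\perp\,\bff_\beta+\bff_{\nu-\beta}\,(\bff^+_\beta)^\perp\subseteq J_\beta .
\end{equation}
Let $b_1\in\sB_{\nu-\beta}$ and $b_2\in\sB_\beta$, and put $X=G(b_1)G(b_2)$. If $(b_1,b_2)\notin\sB^-\times\sB^+$, then $X\in J_\beta$ by \eqref{equ perp} and by (i) in lower degrees.

Now let $(b_1,b_2)\in\sB^-\times\sB^+$. Let $y_1$ and $y_2$ be the orthogonal projections of $G(b_1)$ and $G(b_2)$ to $\bff^-$ and $\bff^+$. The projections fix $G^*(b_j)$ and preserve $q\sL$, so $y_j\equiv G^*(b_j)$. Put $Y=y_1y_2$. Then:
\begin{itemize}
\item $X-Y\in J_\beta$, by \eqref{equ perp};
\item $Y$ is orthogonal to $J_\beta$, by \eqref{equ leading};
\item $(Y,Y)\in1+qA$ and $Y\equiv G^*(b_1)G^*(b_2)$, by \eqref{equ isometry}.
\end{itemize}
For $b\notin S_\beta$, the coefficient $u_b$ of $G(b)$ is the same in $X$ and in $Y$. It is a bar-invariant element of $\mathbb Z[q^{\pm1}]$, and it lies in $A$ because $Y\in\sL$. So $u_b\in\mathbb Z$. Since $Y$ is orthogonal to $J_\beta$, we have $Y\equiv\sum_{b\notin S_\beta}u_b\,b$, and therefore $\sum u_b^2=1$. Thus there are $b\notin S_\beta$ and a sign $e_b$ with
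$$G(b_1)G(b_2)\in e_bG(b)+J_\beta,\qquad G^*(b_1)G^*(b_2)\equiv e_b\,b .$$
Put $b_1*b_2=b$. By \eqref{equ isometry}, different pairs give different elements $b$. The space $J_\beta+\bff_{\nu-\beta}\bff_\beta$ is spanned by $J_\beta$ and these $G(b)$, which completes the descending induction. Pairing $G^*(b)$ with $J_\beta$ and with the products $X$ gives (iii) for these $b$.

Finally, the $G^*(b)$ with $b\notin S_{\beta_0}$ span $J_{\beta_0}^\perp$. If $\beta_0=\nu$, this space is $\bff^+_\nu$, we have $\bff^-_\nu=0$, and we put $1*b=b$. If $\beta_0=0$, it is $\bff^-_\nu$, we have $\bff^+_\nu=0$, and we put $b*1=b$. In both cases $e_b=1$ and (iii) is clear.
\end{proof}

The generating series of $\sB$ is $\prod_{\alpha\in\Delta_+}(1-x^\alpha)^{-\mult\alpha}$. Taking logarithms, we see that it has a unique factorization $F^-F^+$ in which $F^\pm$ have constant term $1$, and the other terms of $F^+$ (resp.\ $F^-$) have $\theta>0$ (resp.\ $\theta\le0$). Hence
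\begin{equation}\label{equ series}
\sum_{b\in\sB^+_\theta}x^{|b|}=\prod_{\theta(\alpha)>0}(1-x^\alpha)^{-\mult\alpha},\qquad
\sum_{b\in\sB^-_\theta}x^{|b|}=\prod_{\theta(\alpha)\le0}(1-x^\alpha)^{-\mult\alpha}.
\end{equation}

\subsection{Comparison of bases}\label{subsec 2 compare}
Let $\theta$ be generic, and let $U(\mathfrak n)$ be the specialization of $\bff$ at $q=1$. Consider a basis $(\xi_b)_{b\in\sB}$ of the graded dual of $U(\mathfrak n)$, with $\xi_b$ of degree $|b|$. We call it \emph{$\theta$-adapted} if it has the following two properties.
\begin{itemize}
\item[(A1)] $\xi_b(m_b)=1$, and $\xi_b(m_c)=0$ for $c>b$.
\item[(A2)] There are signs $e_b$ and an injective map $b\mapsto(b^-,b^+)\in\sB\times\sB$ with $|b^-|+|b^+|=|b|$, such that for homogeneous $x,y$
$$\xi_b(xy)=\begin{cases}e_b\,\xi_{b^-}(x)\,\xi_{b^+}(y)&\text{if }|y|=|b^+|,\\ 0&\text{if }\theta(|y|)>\theta(|b^+|).\end{cases}$$
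\end{itemize}
The dual canonical basis at $q=1$ is $\theta$-adapted, by \eqref{equ monomial} and Proposition \ref{prop factor}.

\begin{lem}\label{lem compare}
The map $b\mapsto(b^-,b^+)$ and the signs $e_b$ are the same for all $\theta$-adapted bases.
\end{lem}

\begin{proof}
Let $(\xi'_b)$ be a second adapted basis, with data $(b'^-,b'^+)$ and $e'_b$. By (A1) we have $\xi'_b=\sum_{c\le b}u_{bc}\xi_c$ with $u_{bb}=1$. Among the degrees $|c^+|$ with $u_{bc}\ne0$, let $\beta$ be the one maximizing $\theta$. The form $(x,y)\mapsto\xi'_b(xy)$ vanishes when $\theta(|y|)>\theta(\beta)$. For $|y|=\beta$ it equals
\begin{equation}\label{equ compare}
\sum_{|c^+|=\beta}u_{bc}\,e_c\,\xi_{c^-}\otimes\xi_{c^+},
\end{equation}
which is nonzero because $c\mapsto(c^-,c^+)$ is injective. So $\beta=|b'^+|$ and $\theta(|b^+|)\le\theta(|b'^+|)$. By symmetry, $|b^+|=\beta$.

Now \eqref{equ compare} equals $e'_b\,\xi'_{b'^-}\otimes\xi'_{b'^+}$. Comparing the coefficients of $\xi_{b^-}\otimes\xi_{b^+}$ gives
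$$e_b=e'_b\,u_{b'^-b^-}\,u_{b'^+b^+}.$$
Hence $b^-\le b'^-$ and $b^+\le b'^+$. By symmetry these are equalities, and then $e_b=e'_b$.
\end{proof}

Consider the KLR algebras of type $C$ over any field. Their graded simple modules $L_b$, taken up to shift, are labelled by $\sB$ \cite{LV}. We read the crystal operators at the left end of a word. The characters $\xi_b$ of the $L_b$ form a basis of the graded dual of $U(\mathfrak n)$. The character of an induced module $L\circ L'$ is the shuffle product of the characters. For $n=\varepsilon_i(b)$, the restriction $\Res_{n\alpha_i,|b|-n\alpha_i}L_b$ is the outer product of a module of dimension $n!$ with $L_{\wt e_i^nb}$, and the restriction vanishes for larger $n$ \cite{KL1,KL2}. This gives (A1).

Property (A2), with all signs equal to $1$, is the semicuspidal decomposition of \cite{TW}. We recall the argument. Let $\beta$ maximize $\theta$ among the degrees with $\Res_{|b|-\beta,\beta}L_b\ne0$, and let $L_{b^-}\boxtimes L_{b^+}$ be a simple submodule of this restriction. By maximality, the characters of $L_{b^\pm}$ satisfy the conditions defining $\bff^\pm$. As in \eqref{equ leading}, it follows that
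$$\Res_{|b|-\beta,\beta}(L_{b^-}\circ L_{b^+})=L_{b^-}\boxtimes L_{b^+}.$$
Every nonzero quotient of $L_{b^-}\circ L_{b^+}$ has a nonzero restriction. So $L_b$ is the unique simple quotient, and its restriction is $L_{b^-}\boxtimes L_{b^+}$. This proves (A2).

Let $\Pol(b)$ be the convex hull of $\{\beta\mid r_\beta G^*(b)\ne0\}$. A polytope is determined by the points at which the generic linear forms attain their maxima. So Lemma \ref{lem compare} yields:

\begin{cor}\label{cor KLR}
All the signs $e_b$ in Proposition \ref{prop factor} equal $1$. The module $L_b$ is the head of $L_{b^-}\circ L_{b^+}$, and $\Pol(b)$ is the convex hull of $\{\beta\mid\Res_{|b|-\beta,\beta}L_b\ne0\}$.
\end{cor}

Thus $\Pol(b)$ is the KLR polytope of \cite{TW}, up to the change of convention $\beta\mapsto|b|-\beta$.

\subsection{Lusztig's parametrization for convex orders}\label{subsec 2 convex}
A \emph{convex chain} is a sequence of linear forms $\theta_0=0,\theta_1,\ldots,\theta_{m-1},\theta_m=\hgt$ such that the sets $\{\alpha\in\Delta_+\mid\theta_k(\alpha)>0\}$ increase with $k$. For $1\le k\le m$ put
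$$\sB[k]=\sB^+_{\theta_k}\cap\sB^-_{\theta_{k-1}}.$$
We write $*_k$ for the product $*$ attached to $\theta_k$.

\begin{thm}\label{thm PBW}
For every convex chain there is a bijection $\psi:\sB[1]\times\cdots\times\sB[m]\to\sB$ such that
$$G^*(b_m)\cdots G^*(b_2)G^*(b_1)\equiv\psi(b_1,\ldots,b_m).$$
It is given by $\psi(b_1,\ldots,b_m)=(\cdots(b_m*_{m-1}b_{m-1})\cdots)*_1b_1$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{equ nested}
\sB^+_{\theta_{k-1}}\subseteq\sB^+_{\theta_k},\qquad\sB^-_{\theta_k}\subseteq\sB^-_{\theta_{k-1}}.
\end{equation}
Let $b\in\sB^+_{\theta_{k-1}}$ and write $b=b^-*_kb^+$. By \eqref{equ series}, $|b^-|$ is a sum of roots with $\theta_k\le0$, so $\theta_{k-1}(|b^-|)\le0$. Since $r_{|b^+|}G^*(b)\neq0$, this forces $b^-=1$. The second inclusion is proved in the same way, using $*_{k-1}$.

Next, $b=b^-*_kb^+$ lies in $\sB^-_{\theta_{k-1}}$ if and only if $b^+$ does. The ``only if'' part follows from Proposition \ref{prop factor} (iii) and coassociativity. For the ``if'' part, $G^*(b^-)G^*(b^+)$ lies in the subalgebra $\bff^-_{\theta_{k-1}}$ and is congruent to $b$, so Proposition \ref{prop factor} (i) applies. Hence $*_k$ restricts to a bijection
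\begin{equation}\label{equ step}
\sB^-_{\theta_k}\times\sB[k]\to\sB^-_{\theta_{k-1}}.
\end{equation}
Composing these bijections gives $\psi$. The congruence follows by descending induction on $k$. Indeed, $G^*(b_m)\cdots G^*(b_{k+1})$ lies in $\bff^-_{\theta_k}$, and by \eqref{equ isometry} right multiplication by $G^*(b_k)$ maps $\bff^-_{\theta_k}\cap q\sL$ into $q\sL$.
\end{proof}

\begin{rem}\label{rem convex}
In degrees of height at most $h$, the condition on the chain is used only for roots of height at most $h$. On these finitely many roots, each cut of a convex order or preorder is given by a linear form \cite[Section 1.2]{TW}. So Theorem \ref{thm PBW}, and likewise Theorem \ref{thm main} below, applies to every convex preorder. The sets $\sB[k]$ then consist of the semicuspidal elements. The Harder--Narasimhan filtration for the slope $\theta/\hgt$ corresponds to the forms $\theta_k=\theta-\lambda_k\hgt$, where the $\lambda_k$ decrease and separate the possible slopes.
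\end{rem}

\section{Preprojective algebras, nilpotent varieties and torsion pairs}\label{sec 3}

\subsection{A family of preprojective algebras}\label{subsec 3 family}
Fix a total order on $I$. For $c_{ij}<0$, put $\sgn(i,j)=1$ if $i<j$ and $\sgn(i,j)=-1$ otherwise, and put
$$g_{ij}=\gcd(|c_{ij}|,|c_{ji}|),\qquad k_{ij}=\gcd(c_i,c_j),\qquad p_{ij}=c_i/k_{ij}.$$
Then $|c_{ij}|=g_{ij}p_{ji}$. Take the quiver with a loop $x_i$ at each vertex $i$ and arrows $a_{ij}^{(g)}:j\to i$ for $1\le g\le g_{ij}$. Let $\widehat\Pi$ be its path algebra over $\CC[t]$, modulo the relations
\begin{gather*}
x_i^{c_i}=t\,1_i,\qquad x_i^{p_{ij}}a_{ij}^{(g)}=a_{ij}^{(g)}x_j^{p_{ji}},\\
\mu_i:=\sum_{j,g}\sum_{s=0}^{p_{ij}-1}\sgn(i,j)\,x_i^{s}a_{ij}^{(g)}a_{ji}^{(g)}x_i^{p_{ij}-1-s}=0 .
\end{gather*}
For $z\in\CC$ put $\Pi_z=\widehat\Pi/(t-z)$. The algebra $\Pi_0$ is the generalized preprojective algebra $\Pi(C,D)$ of \cite{GLS3}. If $D$ is the identity matrix, it is the classical preprojective algebra.

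All $\Pi_z$-modules are finite-dimensional. We put $\dimv M=\sum_i(\dim M_i/c_i)\alpha_i$. We call $M$ \emph{locally free} if each $M_i$ is free over $\CC[x_i]/(x_i^{c_i}-z)$. In that case $\dimv M\in Q_+$. Let $E_i$ be the locally free module with $\dimv E_i=\alpha_i$. We call $M$ \emph{$E$-filtered} if it has a filtration with subquotients among the $E_i$, and \emph{nilpotent} if the ideal generated by the $a_{ij}^{(g)}$ acts nilpotently.

For $\nu\in Q_+$, let $\cR(\nu)\to\Aone$ be the scheme of $\widehat\Pi$-module structures on $\bigoplus_i\CC[x_i]^{\nu_i}$. It is cut out by the equations $\mu_i=0$ in a vector bundle over $\Aone$ of rank $2d(\nu)$, where
$$d(\nu)=\sum_{i<j}c_i|c_{ij}|\nu_i\nu_j=\sum_ic_i\nu_i^2-\tfrac12(\nu,\nu).$$
The group scheme $\cG(\nu)=\prod_i\Aut_{\CC[x_i]}(\CC[x_i]^{\nu_i})$ over $\Aone$ acts on $\cR(\nu)$. It is open in a vector bundle of rank $\sum c_i\nu_i^2$. Fibres over $\Aone$ are denoted by subscripts.

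We now describe the fibres with $z\ne0$; compare \cite[Section 1]{F}. Let $\wt\Gamma$ be the graph with vertices $(i,m)$, where $m\in\mathbb Z/c_i$, and with $g_{ij}$ edges between $(i,m)$ and $(j,m')$ whenever $c_{ij}<0$ and $m\equiv m'\bmod k_{ij}$. Let $\sigma$ be its automorphism $m\mapsto m+1$, and let $\Lambda$ be its classical preprojective algebra. For $\nu\in Q$ put $\wt\nu=\sum_{i,m}\nu_i\alpha_{(i,m)}$. Then $(\wt\nu,\wt\nu')=(\nu,\nu')$.

Let $N$ be the least common multiple of the $c_i$, let $\zeta=e^{2\pi\sqrt{-1}/N}$, and choose $u$ with $u^N=z$. Decompose $M_i$ into the eigenspaces of $x_i$, for the eigenvalues $\xi=(\zeta^mu)^{N/c_i}$. The second relation says that the arrows follow the edges of $\wt\Gamma$. The element $x_i\mu_i/c_i$ is block diagonal. Its block at $(i,m)$ is the preprojective relation in which each edge carries the factor $\xi^{p_{ij}}/k_{ij}$, and this factor is the same at both ends of the edge. Rescaling one arrow on each edge, we get $\Pi_z\cong\Lambda$. Replacing $u$ by $\zeta u$ changes this isomorphism by $\sigma$.

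For locally free $\Pi_z$-modules $F$ and $T$ we have
$$\dim\Ext^1(F,T)=\dim\Hom(F,T)+\dim\Hom(T,F)-(\dimv F,\dimv T).$$
This is \cite[Lemma 1]{CB} for $z\ne0$ and \cite[Theorem 12.6]{GLS3} for $z=0$. Let $\gamma=\dimv F$ and $\beta=\dimv T$. Let $\mathcal E(F,T)$ be the vector space of module structures on $\bigoplus_i(T_i\oplus F_i)$, with the $x_i$ acting diagonally, for which $T$ is a submodule with quotient $F$. There is an exact sequence
$$0\to\Hom(F,T)\to\bigoplus_i\Hom_{\CC[x_i]}(F_i,T_i)\to\mathcal E(F,T)\to\Ext^1(F,T)\to0 .$$
Hence
\begin{equation}\label{equ cocycle}
\dim\mathcal E(F,T)=\dim\Hom(T,F)-(\beta,\gamma)+\sum_ic_i\beta_i\gamma_i .
\end{equation}

\subsection{Crystals of irreducible components}\label{subsec 3 crystal}
A statement about a \emph{general} module in an irreducible variety is one that holds on a dense open subset. We say that a module constructed from a general $M$ is \emph{general in $Z'$} if it can be required to lie, up to isomorphism, in any given dense open invariant subset of $Z'$. Let $\K_iM=\widehat\Pi(1-1_i)M$. This is the smallest submodule of $M$ whose quotient is concentrated at $i$.

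We use the following results of \cite[Theorems 1.1 and 1.2, Sections 3--5]{GLS4}, which are due to \cite{Lu1,KS} in the classical case. The $E$-filtered modules form a constructible subset of $\cR(\nu)_0$ of dimension $d(\nu)$. Let $\cB(\nu)$ be the set of closures of its components of that dimension, the \emph{maximal components}, and put $\cB=\bigsqcup_\nu\cB(\nu)$. There is a crystal isomorphism $\Psi:\sB\to\cB$ such that, for $M$ general in $\Psi(b)$,
\begin{equation}\label{equ crystal}
M/\K_iM\cong E_i^{\varepsilon_i(b)},\qquad\K_iM\text{ is general in }\Psi(\wt e_i^{\max}b).
\end{equation}
In the classical case the $E$-filtered modules are the nilpotent ones, and all components are maximal.

Objects attached to $\wt\Gamma$ carry a tilde. The isomorphism $\wt\Psi:\wt\sB\to\wt\cB$ commutes with $\sigma$. By Lusztig's folding \cite[Chapters 12--14, in particular 14.4.9]{Lu2}, there is a bijection $\eta:\sB\to\wt\sB^\sigma$ with
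$$|\eta b|=\wt{|b|},\qquad\varepsilon_{(i,m)}(\eta b)=\varepsilon_i(b),\qquad\eta(\wt e_i^{\max}b)=\prod_m\wt e_{(i,m)}^{\max}(\eta b).$$
In that construction, $\pm G(b)$ is the class of the simple perverse sheaf labelled by $\eta b$, equipped with a $\sigma$-structure. The structure constants of $\bff$ are, up to sign, traces on the multiplicity spaces whose graded dimensions are the structure constants of $\wt\bff$. In particular,
\begin{equation}\label{equ fold}
G(b)\text{ occurs in }G(b_1)G(b_2)\ \Longrightarrow\ G(\eta b)\text{ occurs in }G(\eta b_1)G(\eta b_2).
\end{equation}

Put $\wt Z_b=\wt\Psi(\eta b)$. These are exactly the $\sigma$-stable components. By \ref{subsec 3 family}, the copies of $\wt Z_b$ in the fibres with $z\ne0$ form an irreducible component of the nilpotent locus of $\cR(|b|)|_{t\ne0}$. Every component of that locus with irreducible fibres arises in this way. Let $\cZ_b$ be the closure of this component in $\cR(|b|)$. A general module $M$ in $\cZ_b$ satisfies \eqref{equ crystal}, with $\cZ_{\wt e_i^{\max}b}$ in place of $\Psi(\wt e_i^{\max}b)$.

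\begin{lem}\label{lem semicont}
If $\Psi(c)\subseteq\cZ_b$, then $c\geq b$.
\end{lem}

\begin{proof}
The function $M\mapsto\dim M/\K_{j_l}\cdots\K_{j_1}M$ is upper semicontinuous on $\cR(|b|)$, being the corank of a linear map. By \eqref{equ crystal}, its general value on $\cZ_b$ is $\sum_{k\le l}c_{j_k}n_k$, where $(n_k)$ is the string datum of $b$. The same formula holds on $\Psi(c)$ with the string datum of $c$. Take for $l$ the first index at which the two data differ.
\end{proof}

\subsection{Torsion pairs}\label{subsec 3 torsion}
Write $\theta(M)=\theta(\dimv M)$. A module is \emph{$\theta$-torsion} if all its nonzero quotients have $\theta>0$. It is \emph{$\theta$-torsion-free} if all its submodules have $\theta\le0$. These two classes form a torsion pair \cite[Section 3]{BKT}, and both conditions are open in families. The torsion submodule $\T_\theta M$ is the smallest of the submodules on which $\theta$ is maximal. In particular it is the only submodule with its dimension vector. For $z\neq0$, the same notions for $\Lambda$ are given by the form $\wt\theta(\alpha_{(i,m)})=\theta(\alpha_i)/c_i$.

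Let $\cB^+_\theta$ (resp.\ $\cB^-_\theta$) be the set of maximal components whose general module is torsion (resp.\ torsion-free). Let $Z^-\in\cB^-_\theta$ and $Z^+\in\cB^+_\theta$. We define $Z^-*Z^+$ to be the closure of the set of modules $M$ with $M/\T_\theta M\in Z^-$ and $\T_\theta M\in Z^+$. The classical case of the next lemma is proved in \cite[Section 4]{BKT}.

\begin{lem}\label{lem product}
(i). $Z^-*Z^+$ is a maximal component. For a general module $M$ in it, the pair $(M/\T_\theta M,\T_\theta M)$ is general in $Z^-\times Z^+$. Hence $*:\cB^-_\theta\times\cB^+_\theta\to\cB$ is injective.

(ii). For a classical preprojective algebra this map is bijective.

(iii). If $Z^\pm\subseteq\cZ_{b_\pm}$ and $\wt Z_{b_-}*\wt Z_{b_+}=\wt Z_b$, then $Z^-*Z^+\subseteq\cZ_b$.
\end{lem}

\begin{proof}
(i). Let $\gamma$ and $\beta$ be the degrees of $Z^-$ and $Z^+$, and put $e=\sum c_i\beta_i\gamma_i$. If $F$ is torsion-free and $T$ is torsion, then $\Hom(T,F)=0$. By \eqref{equ cocycle}, the spaces $\mathcal E(F,T)$ form a vector bundle $\mathcal E$ of rank $e-(\beta,\gamma)$ over the open set of such pairs in $Z^-\times Z^+$.

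Let $P\subseteq\cG(\beta+\gamma)_0$ be the stabilizer of $\bigoplus T_i$. It has codimension $e$. The map $\cG(\beta+\gamma)_0\times^P\mathcal E\to\cR(\beta+\gamma)_0$ is injective, because $T$ is the torsion submodule of the extension. So its image is irreducible, of dimension
$$2e-(\beta,\gamma)+d(\beta)+d(\gamma)=d(\beta+\gamma).$$
A general point of the image is an extension of general modules, so it is $E$-filtered. This proves (i).

(ii). For any nilpotent $M$, choose components containing $M/\T_\theta M$ and $\T_\theta M$. They lie in $\cB^-_\theta$ and $\cB^+_\theta$ by openness. So the sets $Z^-*Z^+$ cover the nilpotent variety.

(iii). The varieties $\cZ_{b_\pm}$ are flat over $\Aone$, and hence so is their fibre product. Let $\mathcal Y$ be the open subset of this fibre product where $F$ is torsion-free and $T$ is torsion. By flatness, its part over $t\ne0$ is dense. By \eqref{equ cocycle}, the spaces $\mathcal E(F,T)$ form a vector bundle over $\mathcal Y$. The part of this bundle over $t\ne0$ maps into the closed $\cG$-stable set $\cZ_b$, so the whole bundle does.
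\end{proof}

\section{Specialization of torsion and torsion-free components}\label{sec 4}

The special fibre of $\cZ_b$ may be reducible, and it may have components whose general module is not $E$-filtered. Semistability of $\wt Z_b$ therefore does not pass formally to a maximal component. The aim of this section is the following result.

\begin{prop}\label{prop specialization}
Fix $\theta$, a degree $\nu$ and a sign $\pm$. There is an injective map
$$\pi^\pm:\{b\in\sB_\nu\mid\wt Z_b\in\wt\cB^\pm_{\wt\theta}\}\longrightarrow\cB^\pm_\theta$$
such that $\pi^\pm(b)\subseteq\cZ_b$ for all $b$.
\end{prop}

\subsection{Points over Laurent series}
Put $O=\CC[[t]]$ and $K=\CC((t))$. All $O$-points and $K$-points are taken over $\Aone$.

\begin{lem}\label{lem points}
(i). Every dense open subset of $\cZ_b$ contains a $K$-point.

(ii). The reduction at $t=0$ of an $O$-point of $\cZ_b$ is $E$-filtered.
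\end{lem}

\begin{proof}
(i). We use induction on the height, the case $b=1$ being clear. Choose $i$ with $n=\varepsilon_i(b)>0$ and put $b'=\wt e_i^{\max}b$. Let $\mathcal Y\subseteq\cZ_{b'}$ be the dense open set where $t\ne0$ and $\Hom(M',E_i)=0$. By \eqref{equ cocycle}, the spaces $\mathcal E(E_i^n,M')$ form a vector bundle $\mathcal E$ over $\mathcal Y$.

The image of $\cG(|b|)\times_{\Aone}\mathcal E\to\cR(|b|)$ is irreducible and consists of nilpotent modules. By \eqref{equ crystal} it contains a general point of $\cZ_b$. So it is a dense subset of $\cZ_b$. The source is open in a vector bundle over $\mathcal Y$, so its $K$-points are dense by induction.

(ii). The generic fibre of the $O$-point is nilpotent, so it has a composition series with factors of the form $\CC((x_i))$. Intersect this series with the lattice. The subquotients are of the form $\CC[[x_i]]$, and they reduce to the $E_i$.
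\end{proof}

\subsection{Framing}\label{subsec 4 framing}
We may assume that $\nu\ne0$. After a small perturbation, we may also assume that $\theta$ is rational and vanishes on no nonzero dimension vector $\beta\le\nu$, integral or not.

The algebra $\widehat\Pi$ has an anti-involution fixing the $x_i$ and exchanging $a^{(g)}_{ij}$ with $a^{(g)}_{ji}$. Let $\ell_i:\CC[x_i]\to\CC[t]$ be the $\CC[t]$-linear map taking the coefficient of $x_i^{c_i-1}$. The pairing $(f,f')\mapsto\ell_i(ff')$ is perfect, so duality defines an automorphism of $\cR(\nu)$ over $\Aone$. It permutes the maximal components, and it permutes the $\cZ_b$. It exchanges $\theta$-torsion modules with $(-\theta)$-torsion-free modules. So it suffices to construct $\pi^-$.

We frame the modules as in \cite{ER}. Choose $w\geq\max\nu_i$, and enlarge $C$ by a vertex $\infty$ with
$$c_\infty=1,\qquad c_{i\infty}=-w,\qquad c_{\infty i}=-wc_i.$$
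Put $\nu'=\nu+\alpha_\infty$ and $\theta(\alpha_\infty)=-\theta(\nu)$. Call a module of dimension vector $\nu'$ \emph{stable} if $\theta<0$ on all its proper nonzero submodules. By the choice of $\theta$, every semistable module is stable.

The arrows starting at $\infty$ amount to $w$ vectors in each $M_i$. They form an affine space $V$ of dimension $d(\nu')-d(\nu)$. Setting the arrows ending at $\infty$ equal to zero, we embed
$$\cZ'_b=\cZ_b\times V\subseteq\cR(\nu').$$
By its dimension, $\cZ'_b|_{t\ne0}$ is an irreducible component of the nilpotent locus over $t\ne0$. If $(M,v)\in\cZ'_b$ is stable, then $M$ is torsion-free, since $M$ is a proper submodule. Conversely, a general $v$ generates $M$, and then every proper submodule of $(M,v)$ lies in $M$. So the general point of $\cZ'_b$ is stable whenever $\wt Z_b\in\wt\cB^-$.

Let $\fM$ be King's moduli scheme \cite{Ki} of all stable modules of dimension vector $\nu'$ over the enlarged algebra $\widehat\Pi$, whether locally free or not. Here $t$ acts as the scalar $x_\infty$, which gives a map $t:\fM\to\Aone$. Since $\dim M_\infty=1$, this is a fine moduli space. It is projective over the corresponding affine quotient.

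Let $\fM^\circ\subseteq\fM$ be the locus of locally free modules. It is open, because a basis of a fibre lifts to a neighbourhood. Over $t\neq0$ it is also closed, because the multiplicities of the eigenvalues of $x_i$ are locally constant. The stable locus $\cR(\nu')^s$ is the scheme of bases of the universal module over $\fM^\circ$, so it is a $\cG(\nu)$-torsor over $\fM^\circ$.

\begin{lem}\label{lem smooth}
The morphism $t:\fM^\circ\to\Aone$ is smooth.
\end{lem}

\begin{proof}
It suffices to treat $\cR(\nu')^s$. We work on the ambient vector bundle of rank $2d(\nu')$. There $\mu_i$ commutes with $x_i$, so the conditions $\mu_i=0$ for $i\in I$ are $n=\sum_{i\in I}c_i\nu_i^2$ equations. We have
$$t\,\ell_i(\tr_{\CC[x_i]}\mu_i)=\frac1{c_i}\tr_{\CC[t]}(x_i\mu_i)=\sum_{j,g}\frac{\sgn(i,j)}{k_{ij}}\tr_{\CC[t]}\bigl(x_i^{p_{ij}}a_{ij}^{(g)}a_{ji}^{(g)}\bigr).$$
The last trace is symmetric in $i$ and $j$. So the sum of these expressions over $I\cup\{\infty\}$ is zero. Dividing by $t$, we get
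$$\mu_\infty=-\sum_{i\in I}\ell_i(\tr_{\CC[x_i]}\mu_i).$$
Thus $\cR(\nu')$ is cut out by $n$ equations.

At a stable point $M$, the tangent space of the fibre is $\mathcal E(M,M)$. Since $\dim\Hom(M,M)=1$, formula \eqref{equ cocycle} shows that its dimension is
$$1-(\nu',\nu')+(n+1)=2d(\nu')-n.$$
So the $n$ equations have independent differentials along the fibre.
\end{proof}

\subsection{Proof of Proposition \ref{prop specialization}}
Let $\CC^*$ act on $\fM$ by scaling the arrows $a_{ij}^{(g)}$ with $\sgn(i,j)=-1$. This action preserves $t$ and $\fM^\circ$.

The functions on the affine quotient are generated by traces of oriented cycles \cite{LP}. A module is nilpotent exactly when the traces of all cycles involving some $a_{ij}^{(g)}$ vanish. The remaining traces, those of the powers of the $x_i$, are integral over $\CC[t]$. Hence the nilpotent locus $\mathfrak N\subseteq\fM$ is proper over $\Aone$. The orientation defined by $\sgn$ is acyclic, so every cycle involving some $a_{ij}^{(g)}$ has positive weight. It follows that $y\in\mathfrak N$ if and only if $\lim_{s\to\infty}s\cdot y$ exists in $\fM$.

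Let $\fF$ be a connected component of the fixed locus of $\fM^\circ$. Let $\fA(\fF)\subseteq\mathfrak N\cap\fM^\circ$ be the set of points whose limit lies in $\fF$. The variety $\fM^\circ$ is smooth and quasi-projective. By \cite[Theorem 4.1]{BB}, $\fF$ is smooth, $\fA(\fF)$ is locally closed, and $\fA(\fF)$ is an affine space bundle over $\fF$. The differential $dt$ is invariant, and it is nowhere zero by Lemma \ref{lem smooth}. So it is nonzero on the tangent spaces of $\fF$. Therefore $\fF$ and $\fA(\fF)$ are irreducible and smooth over $\Aone$. The finitely many sets $\fA(\fF)$ are disjoint, and they cover $\mathfrak N\cap\fM^\circ$ over $t\ne0$.

Now let $\wt Z_b\in\wt\cB^-$. Over $t\ne0$, the stable part of $\cZ'_b$ descends to an irreducible component of $\mathfrak N\cap\fM^\circ$. So there is a unique $\fF_b$ such that the preimage $\mathcal A_b\subseteq\cR(\nu')^s$ of $\fA(\fF_b)$ is a dense open subset of $\cZ'_b$. Different elements $b$ give different $\fF_b$, and hence disjoint sets $\mathcal A_b$.

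We claim that $\fF_b$ meets the fibre $t=0$. By Lemma \ref{lem points} (i), $\mathcal A_b$ has a $K$-point, and therefore so has $\fF_b$. As $\mathfrak N$ is proper over $\Aone$, this point extends to an $O$-point of $\fM$. The corresponding module is free over $O$. So its space at the vertex $i$ is a finitely generated torsion-free module over the discrete valuation ring
$$O[x_i]/(x_i^{c_i}-t)=\CC[[x_i]],$$
and it is free over this ring. Thus the $O$-point lies in $\fM^\circ$. Since $\fF_b$ is closed in $\fM^\circ$, the point lies in $\fF_b$. This proves the claim.

It follows that $\mathcal A_b$ is smooth over $\Aone$, of relative dimension $d(\nu')$, with nonempty special fibre. Choose an irreducible component of this fibre. Its closure is an irreducible component of $(\cZ_b)_0\times V$. So the closure has the form $Z\times V$, with $Z\subseteq(\cZ_b)_0$ of dimension $d(\nu)$.

By smoothness, a general point of $Z\times V$ lifts to an $O$-point of $\mathcal A_b$. By Lemma \ref{lem points} (ii), a general module in $Z$ is therefore $E$-filtered. It is torsion-free because $\mathcal A_b$ consists of stable points. So $Z\in\cB^-_\theta$, and we put $\pi^-(b)=Z$. Finally, $\mathcal A_b$ contains a dense open subset of $Z\times V$, and the sets $\mathcal A_b$ are disjoint. Hence $\pi^-$ is injective. \qed

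\section{Compatibility of the two parametrizations}\label{sec 5}

\subsection{The main result}
Let $C$ be any symmetrizable generalized Cartan matrix and $D$ any symmetrizer. Let $\Psi:\sB(\infty)\to\cB$ be the crystal isomorphism onto the set of maximal components for $\Pi(C,D)$.

\begin{thm}\label{thm main}
(i). For every linear form $\theta$ we have $\Psi(\sB^\pm_\theta)=\cB^\pm_\theta$, and
$$\Psi(b^-*b^+)=\Psi(b^-)*\Psi(b^+)\qquad\text{for all }b^\pm\in\sB^\pm_\theta.$$

(ii). Let $(\theta_k)$ be a convex chain and let $b\in\sB(\infty)$. Let $b_k\in\sB[k]$ be the unique elements with $G^*(b_m)\cdots G^*(b_1)\equiv b$. Then
$$\Psi(b)=(\cdots(\Psi(b_m)*_{m-1}\Psi(b_{m-1}))\cdots)*_1\Psi(b_1).$$
For a general module $M$ in $\Psi(b)$, the submodules $M_{(k)}=\T_{\theta_k}M$ form a filtration
$$0=M_{(0)}\subseteq M_{(1)}\subseteq\cdots\subseteq M_{(m)}=M,$$
and $M_{(k)}/M_{(k-1)}$ is general in $\Psi(b_k)$.
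\end{thm}

In particular, for any slope function, the Harder--Narasimhan factors of a general module in a maximal component are locally free, and are again general in maximal components. We prove the theorem in \ref{subsec 5 symmetric}--\ref{subsec 5 proof}, after giving two consequences.

\begin{cor}\label{cor polytope}
Let $M$ be general in $\Psi(b)$. The convex hull of the dimension vectors of all submodules of $M$ equals $\Pol(b)$, the KLR polytope of $L_b$.
\end{cor}

\begin{proof}
The set of dimension vectors of submodules is constant on a dense open subset of $\Psi(b)$. A generic $\theta$ attains its maximum on both polytopes at $|b^+|$, by Theorem \ref{thm main} (i) and Proposition \ref{prop factor} (iii). Now apply Corollary \ref{cor KLR}.
\end{proof}

Let $\bfi=(i_l,\ldots,i_1)$ be a reduced word. Put $w_k=s_{i_1}\cdots s_{i_k}$ and $\beta_k=w_{k-1}\alpha_{i_k}$. With the conventions of \cite{J}, let $F(\beta_k)=T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}(f_{i_k})$ be the quantum root vectors. For $\bfa\in\mathbb N^l$, Lusztig's element $b_{\bfi,\bfa}\in\sB$ is defined by
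$$F(\beta_l)^{(a_l)}\cdots F(\beta_1)^{(a_1)}\equiv b_{\bfi,\bfa};$$
see \cite{Lu3}. The forms $\theta_k=-\hgt\circ\,w_k^{-1}$ for $1\le k\le l$ give a convex chain with $m=l+1$, since $\theta_k$ is positive exactly on the positive roots $\beta_1,\ldots,\beta_k$.

\begin{cor}\label{cor word}
For $1\le k\le l$ and $a\in\mathbb N$, there is a unique maximal component $Z_{k,a}$ of degree $a\beta_k$ whose general module is $\theta_k$-torsion and $\theta_{k-1}$-torsion-free. We have
$$\Psi(b_{\bfi,\bfa})=(\cdots(Z_{l,a_l}*_{l-1}Z_{l-1,a_{l-1}})\cdots)*_1Z_{1,a_1}.$$
\end{cor}

\begin{proof}
By \eqref{equ series} and \eqref{equ step}, $\sB[k]$ consists of one element $b_{k,a}$ in each degree $a\beta_k$. By Theorem \ref{thm main} (i), $Z_{k,a}=\Psi(b_{k,a})$ is the required component.

Let $\varpi$ be the fundamental weight of index $i_k$. Up to a scalar, the linear form $(F(\beta_k),\cdot)$ on $\bff$ is the matrix coefficient of $V(\varpi)$ from the extremal weight $w_{k-1}\varpi$ to the extremal weight $w_k\varpi$ (see \cite[Proposition 7.4]{GLS2} and \cite{KKOP}). If $r_\gamma F(\beta_k)\ne0$, then
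$$w_{k-1}\varpi-\gamma=w_k\varpi+(\beta_k-\gamma)$$
is therefore a weight of $V(\varpi)$. So $w_{k-1}^{-1}\gamma\in Q_+$ and $w_k^{-1}(\beta_k-\gamma)\in-Q_+$. Hence $F(\beta_k)$ lies in the subalgebra $\bff^+_{\theta_k}\cap\bff^-_{\theta_{k-1}}$.

It follows that $F(\beta_k)^{(a)}$ is a multiple of $G^*(b_{k,a})$. The factor lies in $1+qA$, since both vectors are congruent to elements of $\sB$. Thus $b_{\bfi,\bfa}=\psi(b_{1,a_1},\ldots,b_{l,a_l},1)$, and Theorem \ref{thm main} (ii) applies.
\end{proof}

\begin{rem}
For a classical preprojective algebra, $Z_{k,a}$ is the orbit closure of $M_{\bfi,k}^a$, where $M_{\bfi,k}$ is the rigid module of \cite{GLS1}; see \cite[Section 5]{BKT}. In that case Corollary \ref{cor word} is the main theorem of \cite{J}.
\end{rem}

\begin{rem}
In indefinite types the sets $\sB[k]$ attached to imaginary roots are counted by \eqref{equ series}. Theorem \ref{thm main} identifies them with sets of semistable components. We do not claim a combinatorial description of them, comparable to the partitions that appear in affine type.
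\end{rem}

\subsection{The classical case}\label{subsec 5 symmetric}

\begin{lem}\label{lem symmetric}
Theorem \ref{thm main} (i) holds if $D$ is the identity matrix.
\end{lem}

\begin{proof}
We may assume that $\theta$ is generic. By \cite[Section 12]{Lu1} and \cite{Lu4}, every $x\in U(\mathfrak n)$ defines a constructible function $M\mapsto\delta_M(x)$ on nilpotent modules. The element $f_i^{(n)}$ gives the characteristic function of $E_i^n$, and
$$\delta_M(xy)=\int_{M'\subseteq M}\delta_{M/M'}(x)\,\delta_{M'}(y),$$
where the integral is taken with respect to the Euler characteristic. Put $\xi_b=\delta_M$ for $M$ general in $\Psi(b)$.

Let $(n_k)$ be the string datum of $c$. Then $\xi_b(m_c)$ is the Euler characteristic of the variety of chains $M=M^0\supseteq M^1\supseteq\cdots$ with $M^{k-1}/M^k\cong E_{j_k}^{n_k}$. By \eqref{equ crystal}, this variety is a point if $c=b$, and it is empty if $c>b$. This gives (A1), and shows that $(\xi_b)$ is a basis.

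By Lemma \ref{lem product} (ii), we can write $\Psi(b)=\Psi(b_1)*\Psi(b_2)$, and $b\mapsto(b_1,b_2)$ is injective. A general $M$ has no submodule $M'$ with $\theta(M')>\theta(|b_2|)$. Its only submodule of dimension vector $|b_2|$ is $\T_\theta M$. By Lemma \ref{lem product} (i), property (A2) holds with the pair $(b_1,b_2)$.

Lemma \ref{lem compare} now gives $(b_1,b_2)=(b^-,b^+)$. As $b$ varies, the pair $(b_1,b_2)$ runs through $\Psi^{-1}(\cB^-)\times\Psi^{-1}(\cB^+)$, and $(b^-,b^+)$ runs through $\sB^-\times\sB^+$. So $\Psi(\sB^\pm)=\cB^\pm$.
\end{proof}

\subsection{Folding}

\begin{lem}\label{lem folding}
We have $b\in\sB^\pm_\theta$ if and only if $\wt Z_b\in\wt\cB^\pm_{\wt\theta}$. For all $b\in\sB$ we have $\wt Z_b=\wt Z_{b^-}*\wt Z_{b^+}$.
\end{lem}

\begin{proof}
Assume that $\theta$ is generic. The form $\wt\theta$ is $\sigma$-invariant, so the bijection of Lemma \ref{lem product} (ii) for $\Lambda$ commutes with $\sigma$. It therefore restricts to a bijection on $\sigma$-stable components. Write $\wt Z_b=\wt Z_{b_1}*\wt Z_{b_2}$. This is a second factorization of $\sB$, and we must show that $(b_1,b_2)=(b^-,b^+)$. By Lemma \ref{lem symmetric} for $\wt\Gamma$, we have $\eta b=\eta b_1*\eta b_2$.

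By Proposition \ref{prop factor} (iii), $G(b)$ occurs in $G(b^-)G(b^+)$. So \eqref{equ fold} gives
\begin{equation}\label{equ pairing}
\bigl(rG^*(\eta b),\,G(\eta b^-)\otimes G(\eta b^+)\bigr)\ne0 .
\end{equation}
Proposition \ref{prop factor} (iii) for $\wt\Gamma$ then shows that $\theta(|b^+|)\le\theta(|b_2|)$.

The argument for \eqref{equ series} applies to both factorizations of $\sB$. So for all $\nu$ and $\beta$, the number of $b\in\sB_\nu$ with $|b^+|=\beta$ equals the number with $|b_2|=\beta$. Summing the inequalities over $\sB_\nu$, we find that they are all equalities. Hence $|b^+|=|b_2|$. The component of $rG^*(\eta b)$ in this degree is $G^*(\eta b_1)\otimes G^*(\eta b_2)$. Now \eqref{equ pairing} gives $b^-=b_1$ and $b^+=b_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm main}}\label{subsec 5 proof}
(i). By Lemma \ref{lem folding}, the maps $\pi^\pm$ of Proposition \ref{prop specialization} are defined on $\sB^\pm$. Define a map $\pi:\sB_\nu\to\sB_\nu$ by
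$$\Psi(\pi(b))=\pi^-(b^-)*\pi^+(b^+).$$
It is injective, by Proposition \ref{prop specialization} and Lemma \ref{lem product} (i). By Lemma \ref{lem folding} and Lemma \ref{lem product} (iii), we have $\Psi(\pi(b))\subseteq\cZ_b$. So $\pi(b)\geq b$ for all $b$, by Lemma \ref{lem semicont}. A permutation of a finite totally ordered set with this property is the identity.

Taking $b^-=1$ or $b^+=1$, we find that $\pi^\pm=\Psi$ on $\sB^\pm$. Therefore $\Psi(\sB^\pm)\subseteq\cB^\pm$ and $\Psi(b)=\Psi(b^-)*\Psi(b^+)$ for all $b$. If $\Psi(b)\in\cB^+$, this formula forces $b^-=1$. If $\Psi(b)\in\cB^-$, it forces $b^+=1$. So $\Psi(\sB^\pm)=\cB^\pm$.

(ii). The formula for $\Psi(b)$ follows from (i) and Theorem \ref{thm PBW}. Applying Lemma \ref{lem product} (i) repeatedly, we obtain a filtration $(M_{(k)})$ of a general $M$ in which $M_{(k)}/M_{(k-1)}$ is general in $\Psi(b_k)$. By (i) and \eqref{equ nested}, this subquotient is $\theta_j$-torsion for $j\geq k$ and $\theta_j$-torsion-free for $j<k$. Both classes are closed under extensions. So $M_{(j)}$ is $\theta_j$-torsion and $M/M_{(j)}$ is $\theta_j$-torsion-free, that is, $M_{(j)}=\T_{\theta_j}M$. \qed

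\end{document}
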